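\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ftwo}{\mathbb F_2}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\Index}{\mathsf{INDEX}}
\newcommand{\rl}[1]{R^{lin}_{#1}}
\newcommand{\rla}[1]{\bar R^{lin}_{#1}}
\newcommand{\rc}[1]{R^{\rightarrow}_{#1}}
\newcommand{\rca}[1]{\bar R^{\rightarrow}_{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{$\ftwo$-Sketching of Matroid Rank Functions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

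\begin{abstract}
We give a short, self-contained proof of the main theorem of Yaroslavtsev and Zhou on linear sketches of matroid rank functions over $\ftwo$. Both upper bounds come from sampling random vectors in a span: $18$ parities suffice for a matroid of rank $2$, and $r(r+2)$ suffice for a graphic matroid of rank $r$. The lower bound is a single reduction from indexing, in which each player holds a codeword and the rank of their union reveals the answer. It uses no expanders, concentration inequalities or union bound over sketches.

The same argument strengthens the $\Omega(r)$ lower bound to $\Omega(r\log(n/r))$ for matroids on $n\ge 16r$ elements. It covers sketching and one-way communication at once, and it gives the $\Omega(n)$ lower bounds for $O(1/n)$-Lipschitz submodular functions.
\end{abstract}

\section{Introduction}

A linear sketch summarizes a vector $x$ by a few random linear measurements, from which the value of a known function $f(x)$ can be recovered. Kannan, Mossel, Sanyal and Yaroslavtsev~\cite{KMSY18} studied such sketches over $\ftwo$ for Boolean functions. Yaroslavtsev and Zhou~\cite{YZ19} extended the theory to real-valued functions and applied it to valuation functions. In this paper we give a simpler proof of their main theorem~\cite[Theorem 1.4]{YZ19}, which concerns matroid rank functions.

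Throughout, a vector in $\ftwo^n$ is identified with its support in $[n]$, the unit vectors are denoted $e_i$, and logarithms are binary.

\begin{definition}[$\ftwo$-sketching, \cite{KMSY18,YZ19}]
An \emph{$\ftwo$-sketch of dimension $k$} consists of a random linear map $L\colon\ftwo^n\to\ftwo^k$ and a function $g\colon\ftwo^k\to\mathbb R$. Its output on $x$ is $g(Lx)$. For $f\colon\ftwo^n\to\mathbb R$:
\begin{itemize}
\item $\rl{\delta}(f)$ is the least dimension of a sketch with $\Pr[g(Lx)\ne f(x)]\le\delta$ for all $x$;
\item $\rla{\eps}(f)$ is the least dimension of a sketch with $\mathbb E[(g(Lx)-f(x))^2]\le\eps$ for all $x$;
\item a sketch \emph{$c$-approximates} $f$ if $\Pr[|g(Lx)-f(x)|>c]\le 1/3$ for all $x$.
\end{itemize}
\end{definition}

If $f$ takes values in $[0,1]$, an estimate within a factor $1\pm c$ has additive error at most $c$. Our lower bounds therefore hold for multiplicative approximation too.

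\subsection{Matroid Rank Functions and Sketching}

A \emph{matroid} $M=([n],\cI)$ is given by a non-empty, downward closed family $\cI$ of \emph{independent} sets with the exchange property: whenever $I,J\in\cI$ and $|I|<|J|$, some $j\in J\setminus I$ has $I\cup\{j\}\in\cI$. We write $\rank_M(x)$ for the largest size of an independent subset of $x$, and call $r=\rank_M([n])$ the rank of $M$. The \emph{scaled} rank function $\rank_M/r$ is monotone, submodular and $[0,1]$-valued. It is also $(1/r)$-Lipschitz, meaning that adding an element changes it by at most $1/r$. A matroid is \emph{graphic} if its independent sets are the forests of a multigraph. It is \emph{binary} if they are the linearly independent subfamilies of a list of vectors over $\ftwo$.

The upper bounds of~\cite{YZ19} go through sketches for linear threshold functions, built by pruning, rounding and hashing, and their extension to thresholds of disjunctions. The sketching lower bound combines lossless expanders, the matroid construction of Balcan and Harvey~\cite{BH11}, a Chernoff bound, a union bound over all sketches, and Yao's principle. One-way communication is treated by a further argument.\footnote{In the arXiv version, that argument fixes Bob's input and selects the function after the protocol, so as written it does not produce one matroid that is hard for all protocols. Our matroid is fixed in advance.}

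Among later results, Sherstov and Storozhenko~\cite{SS24} determined the communication complexity of approximating the dimension of a sum of two subspaces. This gives an $\Omega(r^2)$ lower bound for the binary matroid of all vectors in $\ftwo^r$. Their proof is much more involved, and since that matroid has $2^r$ elements it does not give a bound linear in $n$. Qiu~\cite[Appendix A]{Q26} reduces indexing to welfare maximization with two matroid rank valuations. There the matroids are the players' inputs, whereas here the matroid is public.

\subsection{Our Results}

\begin{theorem}[Sketching matroid rank functions]\label{thm:main}
\leavevmode
\begin{itemize}
\item The rank function of every matroid of rank $2$ has an exact $\ftwo$-sketch of dimension $18$ (Theorem~\ref{thm:two}). That of every graphic matroid of rank $r$ has one of dimension $r(r+2)$ (Theorem~\ref{thm:graphic}). The error probability is at most $1/3$.
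\item For all $r\ge8$ and $n\ge16r$, there is a matroid of rank $r$ on $[n]$ whose scaled rank function can be $\frac1{32}$-approximated only by sketches of dimension $\Omega(r\log(n/r))$. The same bound holds for the corresponding one-way communication problem (Theorem~\ref{thm:lower}).
\end{itemize}
\end{theorem}

This implies~\cite[Theorem 1.4]{YZ19} and each of the quantitative statements behind it, as Table~\ref{table:results} shows. The lower bound there is asserted for an unspecified constant $c$, and we have not optimized our value $1/32$. The bound for graphic matroids is summarized there as $O(1)$, with a reference to the precise bound $O(r^2\log r)$. Thus $O(1)$ means independent of $n$. Some dependence on $r$ is necessary (Remark~\ref{rem:forest}).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|l|}\hline
Class & Error & Bound in \cite{YZ19} & This paper\\\hline
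Rank $2$ & exact & $O(1)$, Thm.~3.1 & $18$, Thm.~\ref{thm:two}\\\hline
Graphic, rank $r$ & exact & $O(r^2\log r)$, Thm.~3.5 & $r(r+2)$, Thm.~\ref{thm:graphic}\\\hline
Rank $r$ & constant & $\Omega(r)$, Cor.~3.24 & $\Omega(r\log\frac nr)$, Thm.~\ref{thm:lower}\\\hline
$O(\frac1n)$-Lipschitz submodular & constant & $\Omega(n)$, Thms.~3.17, 3.23 & $\Omega(n)$, Cor.~\ref{cor:lipschitz}\\\hline
\end{tabular}
\caption{Sketching bounds. The lower bounds also apply to one-way communication.}\label{table:results}
\end{table}

\subsection{Overview and Techniques}

\paragraph{Upper bounds.}
Suppose that element $i$ is represented by a vector $v_i\in\ftwo^d$. A random subset sum of the vectors $x_iv_i$ is linear in $x$ and uniformly distributed in their span, so slightly more than $d$ such sums reveal the rank. Graphic matroids have such a representation, and for rank $2$ a random one in $\ftwo^3$ is good enough. This is the standard random projection test for matrix rank, used for streams by Clarkson and Woodruff~\cite{CW09} and over finite fields in~\cite{SS24}. Sums of incidence vectors also underlie the connectivity sketches of Ahn, Guha and McGregor~\cite{AGM12}, which are more elaborate and have size nearly linear in the number of vertices.

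\paragraph{Lower bound.}
Alice and Bob write codewords for their inputs on disjoint parts of the ground set. Different input pairs then give sets that are far apart. In any family of far-apart sets, we can lower the ranks of the members we choose while keeping all other members independent. We lower the rank exactly when the answer to a hard communication problem is $0$.

The matroids we use are known. They arise from the construction of~\cite{BH11} by keeping only the size bound and the constraints on single sets. They are also elementary split matroids in the sense of B\'erczi, Kir\'aly, Schwarcz, Yamaguchi and Yokoi~\cite[Section 3]{BKSYY23}, whose short argument we adapt to prove Lemma~\ref{lem:matroid}. Using a code to create a gap is likewise a familiar device in streaming lower bounds~\cite{AMS99}. Our simplification rests on two observations. First, \cite{BH11} needs expansion to make the ratio of the two ranks large, while for a constant gap a bound on pairwise intersections suffices. Second, if the sets are indexed by \emph{pairs} of inputs, one matroid stores an entire communication matrix. This replaces both the probabilistic argument for sketches and the separate argument for protocols.

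\section{Basics of One-Way Communication}

The \emph{XOR function} of $f\colon\ftwo^n\to\mathbb R$ is $f^+(x,y)=f(x+y)$. In a one-way protocol of cost $C$, Alice holds $x$, Bob holds $y$, and they share random bits. Alice sends $C$ bits and Bob outputs an estimate of $f^+(x,y)$. We define $\rc{\delta}(f^+)$, $\rca{\eps}(f^+)$ and $c$-approximation as for sketches, with cost in place of dimension.

A sketch of dimension $k$ gives a protocol of cost $k$ with the same guarantee: Alice sends $Lx$ and Bob outputs $g(Lx+Ly)$. Hence it suffices to prove lower bounds for protocols.

In the problem $\Index_k$, Alice holds $a\in\ftwo^k$, Bob holds $i\in[k]$, and Bob must output $a_i$. We recall its lower bound together with the usual proof.

\begin{fact}[\cite{A96,KNR99}]\label{fact:index}
Every one-way protocol for $\Index_k$ with error at most $1/3$ has cost $\Omega(k)$.
\end{fact}
\begin{proof}
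Let $a$ be uniform, let $\rho$ be the shared randomness, and let $\Pi$ be the $C$-bit message. Each $a_i$ can be guessed from $(\Pi,\rho)$ with error at most $1/3$. By Fano's inequality, $H(a_i\mid\Pi,\rho)$ is at most the binary entropy of $1/3$, which is below $0.92$. Therefore
\[
k=H(a\mid\rho)\le H(\Pi\mid\rho)+\sum_{i=1}^k H(a_i\mid\Pi,\rho)\le C+0.92k.\qedhere
\]
\end{proof}

\section{Sketching Matroid Rank Functions}

We prove the first part of Theorem~\ref{thm:main} in Section~\ref{sec:upper} and the second part in Section~\ref{sec:lower}.

\subsection{Graphic Matroids and Matroids of Rank 2}\label{sec:upper}

\begin{theorem}\label{thm:graphic}
If $M$ is a graphic matroid of rank $r$, or any binary matroid of rank $r$, then $\rl{1/3}(\rank_M)\le r(r+2)$.
\end{theorem}

\begin{theorem}\label{thm:two}
If $M$ is a matroid of rank $2$, then $\rl{1/3}(\rank_M)\le18$.
\end{theorem}

Both theorems use the same sketch.

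\begin{lemma}\label{lem:span}
Let $v_1,\dots,v_n\in\ftwo^d$ and $V_x=\spn\{v_i: x_i=1\}$. For every integer $\ell\ge1$, there is a sketch of dimension $d(d+\ell)$ that outputs $\dim V_x$ with error probability at most $2^{-\ell}$.
\end{lemma}
\begin{proof}
For a uniform $\rho\in\ftwo^n$, let $z=\sum_i\rho_ix_iv_i$. For fixed $\rho$, the vector $z$ consists of $d$ parities of $x$. For fixed $x$, the map $\rho\mapsto z$ is linear and onto $V_x$, so $z$ is uniform in $V_x$.

Take $d+\ell$ independent copies of $z$ and output the dimension of their span. This is wrong only if some non-zero linear functional on $V_x$ vanishes on all copies. There are fewer than $2^d$ such functionals, and each vanishes on all copies with probability $2^{-(d+\ell)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphic}]
Graphic matroids are binary: if the edge $uw$ is represented by $e_u+e_w$, then a set of edges is linearly dependent exactly when it contains a cycle. The vectors representing a binary matroid of rank $r$ span a copy of $\ftwo^r$, and $\rank_M(x)=\dim V_x$. Apply Lemma~\ref{lem:span} with $d=r$ and $\ell=2$.
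\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Call two elements $i,j$ of rank $1$ \emph{parallel} if $\rank_M(\{i,j\})=1$. By the exchange property this is an equivalence relation. So $\rank_M(x)$ is the number of parallel classes that $x$ meets, capped at $2$.

Give each class an independent, uniformly random non-zero vector of $\ftwo^3$. Let $v_i$ be the vector of the class of $i$, and let $v_i=0$ if $i$ has rank $0$. If $x$ meets at most one class, then $\dim V_x=\rank_M(x)$. Otherwise fix two classes that it meets. With probability $6/7$ their vectors differ, and then $\dim V_x\ge2$. Now apply Lemma~\ref{lem:span} with $d=\ell=3$ and cap the output at $2$. The dimension is $18$, and the error probability is at most $1/7+1/8<1/3$.
\end{proof}

\begin{remark}\label{rem:forest}
No bound for graphic matroids can be independent of $r$. The rank function of a tree with $r$ edges is the Hamming weight $|x|$. If Alice sends $|a|$ along with a sketch of $a$, then Bob learns $a_i$ by comparing $|a+e_i|$ with $|a|$. By Fact~\ref{fact:index}, the sketch has dimension $\Omega(r)-O(\log r)$.
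\end{remark}

\subsection{Communication Complexity of Matroid Rank and Lipschitz Submodular Functions}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For all integers $r\ge8$ and $n\ge16r$, there is a matroid $M$ of rank $r$ on $[n]$ such that, for $f=\rank_M/r$, every one-way protocol that $\frac1{32}$-approximates $f^+$ has cost $\Omega(r\log(n/r))$. The same bound holds for the dimension of every sketch that $\frac1{32}$-approximates $f$.
\end{theorem}

We first show that the ranks of far-apart sets can be chosen independently of one another.

\begin{lemma}[cf.~\cite{BH11,BKSYY23}]\label{lem:matroid}
Let $1\le t\le r/2$ be an integer, and let $\cA$ be a family of $r$-element subsets of $[n]$, any two of which share at most $r-2t$ elements. For every $\cB\subseteq\cA$, the family
\[
\cI=\{I\subseteq[n]\;:\;|I|\le r\text{ and }|I\cap B|\le r-t\text{ for all }B\in\cB\}
\]
defines a matroid. In it, the sets of $\cB$ have rank at most $r-t$, and the sets of $\cA\setminus\cB$ have rank $r$.
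\end{lemma}
\begin{proof}
The family $\cI$ is downward closed and contains $\emptyset$ and all of $\cA\setminus\cB$. So the claims about ranks are immediate, and only the exchange property needs proof.

Let $I,J\in\cI$ with $|I|<|J|\le r$. Call $B\in\cB$ \emph{tight} if $|I\cap B|=r-t$. We need an element of $J\setminus I$ that lies in no tight set. Two distinct tight sets would force $|I|\ge2(r-t)-(r-2t)=r$, so there is at most one. If there is none, any element of $J\setminus I$ works. If $B$ is tight, then
\[
|J\setminus B|\ge|J|-(r-t)>|I|-(r-t)=|I\setminus B|,
\]
so some element of $J\setminus I$ lies outside $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t=\lfloor r/8\rfloor$, $q=\lfloor n/r\rfloor$ and $k=\lfloor t\log q\rfloor$. Then $t>r/16$, $q\ge16$ and $k=\Omega(r\log(n/r))$.

\medskip\noindent\emph{The code.}
Following Gilbert~\cite{G52}, pick words of $[q]^{4t}$ greedily, each differing from all earlier ones in at least $2t$ positions. Each word picked rules out at most $2^{4t}q^{2t}$ words: choose the positions to change and then their letters. We therefore get at least $(q^2/16)^t\ge q^t\ge2^k$ words. Assign a different one, $w_a$, to each $a\in\ftwo^k$.

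\medskip\noindent\emph{The matroid.}
In $[n]$, take $8t$ disjoint blocks of size $q$ and a set $P$ of $r-8t$ further elements. This uses at most $rq\le n$ elements. A word of $[q]^{4t}$ selects one element from each of $4t$ blocks. Let $X_a$ consist of $P$ and the elements that $w_a$ selects from the first $4t$ blocks. Let $Y_b$ consist of the elements that $w_b$ selects from the last $4t$ blocks.

These two sets are disjoint, so $X_a+Y_b=X_a\cup Y_b$ has $r$ elements. For two different pairs $(a,b)$, the selections differ in at least $2t$ blocks, so the two unions share at most $r-2t$ elements. Apply Lemma~\ref{lem:matroid} to the family of all these unions, with $\cB$ consisting of those for which the inner product $a\cdot b$ over $\ftwo$ is $0$. We obtain a matroid of rank $r$ whose scaled rank function satisfies
\begin{equation}\label{eq:gap}
f^+(X_a,Y_b)=1\ \text{ if }a\cdot b=1,\qquad\quad
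f^+(X_a,Y_b)\le1-\frac tr<\frac{15}{16}\ \text{ if }a\cdot b=0.
\end{equation}

\noindent\emph{The reduction.}
Given an instance $(a,i)$ of $\Index_k$, the players run the protocol for $f^+$ on $X_a$ and $Y_{e_i}$. Bob answers $1$ exactly when the estimate is at least $31/32$. Since $a\cdot e_i=a_i$, by~\eqref{eq:gap} he is correct whenever the estimate is within $1/32$ of the true value. This happens with probability at least $2/3$, so the cost is $\Omega(k)$ by Fact~\ref{fact:index}. The bound for sketches follows because every sketch gives a protocol.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Taking $r$ proportional to $n$ gives the bounds for Lipschitz submodular functions.

\begin{corollary}\label{cor:lipschitz}
Let $\eps=1/3072$. For every $n\ge128$, there is a monotone $\frac{18}n$-Lipschitz submodular function $f\colon\ftwo^n\to[0,1]$, namely a scaled matroid rank function, such that
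\[
\rc{1/3}(f^+)=\Omega(n)\qquad\text{and}\qquad\rla{\eps}(f)\ge\rca{\eps}(f^+)=\Omega(n).
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:lower} with $r=\lfloor n/16\rfloor\ge n/18$. An exact protocol with error probability $1/3$ is a $\frac1{32}$-approximation. So is a protocol with expected squared error at most $\eps$, since by Markov's inequality it errs by more than $1/32$ with probability at most $32^2\eps=1/3$.
\end{proof}

\begin{remark}
The inner product of two $k$-bit vectors needs $\Omega(k)$ bits of bounded-error randomized communication even with unlimited interaction~\cite{CG88}. By~\eqref{eq:gap}, Theorem~\ref{thm:lower} therefore holds for two-way protocols as well. Since $X_a$ and $Y_b$ are disjoint, it also bounds the space of streaming algorithms that see only insertions. For disjoint inputs the communication bound is tight: Alice can send a maximal independent subset of her set, using $O(r\log(n/r))$ bits, and Bob then knows the rank of the union.
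\end{remark}

\end{document}
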